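\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{Proof}{\textsc{Proof.}}{\hspace{8mm}\mbox{\textsc{qed}}\medskip}

\newcommand{\FTD}{\mathop{\mathit{FTD}}}
\newcommand{\gt}{\gamma_t}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Distinct Representatives and Total Domination\\ in Claw-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the fractional total domatic number $\FTD(G)$, which measures how well
total dominating sets can be packed in a graph $G$. Goddard and Henning proved the
sharp bound $\FTD(G)\ge 3/2$ for claw-free graphs of minimum degree at least~$2$.
We give a short proof that has no cases and uses only Hall's theorem and greedy
coloring. Further, we show that the same idea yields $\FTD(G)\ge 2n/(n+2)$ when
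such a graph is connected and has order~$n$, and also when $G$ is a connected cubic
graph of order~$n$.
\end{abstract}

\section{Introduction}

We consider families of total dominating sets in which no vertex is used too often.
Graphs are finite and simple. We write $V$ for the vertex set, $\delta$ for the
minimum degree, $N(v)$ for the set of neighbors of $v$, and
$N(S)=\bigcup_{v\in S}N(v)$; note that $N(S)$ may meet~$S$. A set $T\subseteq V$ is
\emph{total dominating} if it meets $N(v)$ for every $v\in V$. A graph is
\emph{$K_{1,r}$-free} if no vertex has $r$ pairwise nonadjacent neighbors, and
\emph{claw-free} means $K_{1,3}$-free.

The study of disjoint total dominating sets goes back to Cockayne et
al.~\cite{CDH80}. No lower bound on the minimum degree guarantees even two of them,
as Zelinka~\cite{Zelinka89} showed. Goddard and Henning~\cite{GH16} therefore
allowed the sets to overlap. For a nonempty finite family $\cF$ of total dominating
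sets of $G$, with repetition permitted, let $r_\cF$ be the largest number of members
of $\cF$ that contain a common vertex. The \emph{fractional total domatic number} is
\[
 \FTD(G)=\sup_{\cF}\,\frac{|\cF|}{r_\cF}.
\]
See~\cite{GH21} for a survey.

Goddard and Henning~\cite{GH16} showed that $\FTD(G)\ge 3/2$ if $G$ is claw-free
with $\delta\ge2$. Theirs is the only earlier proof that we know of. It sets aside
the $5$-cycle, and then takes disjoint dominating and total dominating sets from a
theorem of Henning and Southey~\cite{HS08}. After making the total dominating set
minimal, it joins chosen pairs of its vertices in an auxiliary graph, and uses
private neighbors to show that this graph has no odd cycle.

In this note we keep their device of an auxiliary graph on pairs of neighbors, but
choose the pairs by Hall's theorem. This makes the auxiliary graph so sparse that
it can be $3$-colored greedily, and a $3$-coloring is all that is needed. The
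Henning--Southey theorem, the private neighbors and the exceptional graph all
disappear.

We remark that the ingredients are classical. The reduction of Hall's condition to
independent sets, as in Lemma~\ref{l:sdr}, underlies Tutte's criterion for a perfect
$2$-matching~\cite{Tutte53}, and that lemma is a weak relative of the theorem of
Sumner~\cite{Sumner74} and Las Vergnas~\cite{LasVergnas75} on perfect matchings in
claw-free graphs. The use of Hall-type conditions to color hypergraphs goes back to
Lov\'asz~\cite{Lovasz70} and Seymour~\cite{Seymour74}. Recently, Chuet et
al.~\cite{CDLPZ26} combined Lov\'asz's theorem with double counting to find disjoint
dominating sets in line graphs. Our contribution is to apply these ideas to the
open neighborhoods of a claw-free graph.

The note is arranged as follows. In Section~2 we state Hall's theorem and an upper
bound on $\FTD$. In Section~3 we prove the bound $3/2$. In Section~4, which is not
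needed for that proof, we obtain an asymptotically better bound for connected
graphs. We close in Section~5 with two questions.

\section{Preliminary Observations}

The one result that we use without proof is the following.

\begin{theorem}{\rm (Hall~\cite{Hall35})} \label{t:hall}
Let $(X_v)_{v\in V}$ be a finite family of finite sets. If
$|\bigcup_{v\in S}X_v|\ge|S|$ for every $S\subseteq V$, then there is an injective
map $f$ on $V$ with $f(v)\in X_v$ for every $v\in V$.
\end{theorem}

For the examples of equality we need a simple count from~\cite{GH16}. As usual,
$\gt(G)$ denotes the least size of a total dominating set of $G$.

\begin{observation} \label{o:upper}
If $G$ has order $n$ and $\delta\ge1$, then $\FTD(G)\le n/\gt(G)$.
\end{observation}
\begin{Proof}
Every family $\cF$ of total dominating sets satisfies
$|\cF|\,\gt(G)\le\sum_{T\in\cF}|T|\le n\,r_\cF$.
\end{Proof}

\section{Claw-Free Graphs}

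We show first that the open neighborhoods have distinct representatives. This is the
only place where claws play a role.

\begin{lemma} \label{l:sdr}
If $G$ is claw-free with $\delta\ge2$, then there is an injective map
$f\colon V\to V$ with $f(v)\in N(v)$ for every vertex $v$.
\end{lemma}
\begin{Proof}
Let $S\subseteq V$, and put $I=S\setminus N(S)$ and $J=N(S)\setminus S$. No vertex of
$I$ has a neighbor in~$S$, and so $I$ is independent and $N(I)\subseteq J$. Each
vertex of $I$ thus has at least two neighbors in~$J$. Since $G$ is claw-free, each
vertex of $J$ has at most two neighbors in~$I$. Hence $|I|\le|J|$. Adding
$|S\cap N(S)|$ to both sides gives $|S|\le|N(S)|$, and Hall's theorem applies.
\end{Proof}

We can now prove the theorem of Goddard and Henning.

\begin{theorem} \label{t:claw}
If $G$ is claw-free with $\delta\ge2$, then $G$ has three total dominating sets such
that every vertex lies in exactly two of them. In particular, $\FTD(G)\ge3/2$.
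\end{theorem}
\begin{Proof}
Take $f$ from Lemma~\ref{l:sdr}. For each vertex $v$, choose a neighbor $g(v)$ of $v$
other than $f(v)$. Let $A$ be the graph on $V$ whose edges are the pairs
$\{f(v),g(v)\}$.

Since $f$ is injective, any $k\ge1$ vertices of $A$ include $f(v)$ for at most $k$
choices of $v$, and so span at most $k$ edges. Thus every nonempty subgraph of $A$
has a vertex of degree at most~$2$. By deleting such a vertex, coloring the rest
inductively, and restoring the vertex, we obtain a proper coloring of $A$ with
classes $C_1,C_2,C_3$ (some possibly empty).

For every vertex $v$ and every $i$, at least one of the neighbors $f(v)$ and $g(v)$
lies outside~$C_i$. So $V\setminus C_1$, $V\setminus C_2$ and $V\setminus C_3$ are
total dominating sets of $G$, and each vertex is in exactly two of them.
\end{Proof}

The constant $3/2$ cannot be increased: since $\gt(K_3)=2$ and $\gt(C_6)=4$,
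Observation~\ref{o:upper} shows that $K_3$ and $C_6$ attain it.

\section{Connected Graphs}

Goddard and Henning~\cite{GH16} asked whether a connected claw-free graph with
$\delta\ge2$ has $\FTD(G)\ge2-o(1)$, and whether it has a $2$-coloring in which all
but two vertices have neighbors of both colors. For connected cubic graphs they
derived both properties from a theorem of Henning and Yeo~\cite{HY13}.

We obtain both properties for both classes by examining when equality holds in the
count of Lemma~\ref{l:sdr}. Below, claw-free graphs are the case $d=2$, and cubic
graphs fall under $d=3$. The digraph in the proof is the one that
Seymour~\cite{Seymour74} associates with a system of distinct representatives, and
the final averaging follows the treatment of cubic graphs in~\cite{GH16}.

\begin{theorem} \label{t:connected}
Let $G$ be a connected $K_{1,d+1}$-free graph of order $n$ with $\delta\ge d\ge2$.
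Then $V$ has a $2$-coloring in which all but at most two vertices have neighbors of
both colors. Further, $\FTD(G)\ge 2n/(n+2)$.
\end{theorem}
\begin{Proof}
For $S\subseteq V$, define $I$ and $J$ as in Lemma~\ref{l:sdr}. The number of edges
between $I$ and $J$ is at least $d|I|$ and at most $d|J|$. So again $|S|\le|N(S)|$,
and there is a permutation $f$ of $V$ with $f(v)\in N(v)$ for all~$v$.

We claim that if $S$ is nonempty and $|N(S)|=|S|$, then $|S|\ge n/2$. If $J$ is
empty, then $N(S)\subseteq S$, and so $S=V$ by connectivity. So assume that $J$ is
nonempty. Since $|I|=|J|$, every $x\in J$ has exactly $d$ neighbors in $I$. Any other
neighbor of $x$ is adjacent to one of these, since $G$ is $K_{1,d+1}$-free, and so
lies in $N(I)\subseteq J$. Thus no edge leaves $I\cup J$. It follows that
$I\cup J=V$ and $|S|\ge|I|=n/2$, as claimed.

Now form a digraph on $V$ by placing, for each $v$, an arc from $f(v)$ to every other
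vertex of $N(v)$. Call a strong component \emph{terminal} if no arc leaves it. If $X$
is the vertex set of a terminal component, then $N(f^{-1}(X))=X$, and so
$|X|\ge n/2$ by the claim. Hence there are at most two terminal components, and we
can choose $m=\lceil n/2\rceil$ disjoint sets $R_1,\ldots,R_m$, each consisting of one
vertex from every terminal component.

Fix $i$. From every vertex there is a directed path to $R_i$. Partition $V$ into
$E_i$ and $O_i$ according as the shortest such path has even or odd length; in
particular, $R_i\subseteq E_i$. If $f(v)\notin R_i$, then $f(v)$ and its successor
on a shortest path to $R_i$ are neighbors of $v$ in different classes. Since
$|R_i|\le2$, this gives the required $2$-coloring.

Finally, both $E_i$ and $O_i\cup R_i$ are total dominating sets, because if
$f(v)\in R_i$ then both contain $f(v)$. As the $R_i$ are disjoint, each vertex is in
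at most $m+1$ of these $2m$ sets. Therefore $\FTD(G)\ge 2m/(m+1)\ge 2n/(n+2)$.
\end{Proof}

For $d=2$ the bound is attained by every cycle $C_n$ with $n\equiv2\pmod4$, since
such a cycle has $\gt(C_n)=(n+2)/2$. We note also that Theorem~\ref{t:connected} and
Observation~\ref{o:upper} together recover the bound $\gt(G)\le(n+2)/2$ of Favaron
and Henning~\cite{FH08} for connected claw-free graphs with $\delta\ge2$.

\section{Open Questions}

Our arguments leave two related questions from~\cite{GH16} undecided. Must a
claw-free graph with $\delta\ge3$ contain two disjoint total dominating sets? And
must a cubic graph satisfy $\FTD(G)\ge2$? For connected graphs,
Theorem~\ref{t:connected} gives a $2$-coloring that fails at no more than two
vertices, and so comes close in each case.

\begin{thebibliography}{99}

\bibitem{CDLPZ26}
Q.~Chuet, S.~Djelloul, H.~La, F.~Pirot, and H.~Zaredehabadi,
\emph{A domatic analogue of $\chi$-bounded graph classes and the
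Gy\'arf\'as--Sumner conjecture}, arXiv:2606.02030 (2026).

\bibitem{CDH80}
E.J. Cockayne, R.M. Dawes, and S.T. Hedetniemi,
\emph{Total domination in graphs},
Networks \textbf{10} (1980), 211--219.

\bibitem{FH08}
O.~Favaron and M.A. Henning,
\emph{Total domination in claw-free graphs with minimum degree~$2$},
Discrete Math. \textbf{308} (2008), 3213--3219.

\bibitem{GH16}
W.~Goddard and M.A. Henning,
\emph{Thoroughly distributed colorings}, arXiv:1609.09684 (2016).
Journal version: \emph{Thoroughly dispersed colorings},
J. Graph Theory \textbf{88} (2018), 174--191.

\bibitem{GH21}
W.~Goddard and M.A. Henning,
\emph{Fractional domatic, idomatic, and total domatic numbers of a graph},
in: Developments in Mathematics \textbf{66}, Springer, 2021, 79--99.

\bibitem{Hall35}
P.~Hall,
\emph{On representatives of subsets},
J. London Math. Soc. \textbf{10} (1935), 26--30.

\bibitem{HS08}
M.A. Henning and J.~Southey,
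\emph{A note on graphs with disjoint dominating and total dominating sets},
Ars Combin. \textbf{89} (2008), 159--162.

\bibitem{HY13}
M.A. Henning and A.~Yeo,
\emph{$2$-colorings in $k$-regular $k$-uniform hypergraphs},
European J. Combin. \textbf{34} (2013), 1192--1202.

\bibitem{LasVergnas75}
M.~Las Vergnas,
\emph{A note on matchings in graphs},
Cahiers Centre \'Etudes Recherche Op\'er. \textbf{17} (1975), 257--260.

\bibitem{Lovasz70}
L.~Lov\'asz,
\emph{A generalization of K\"onig's theorem},
Acta Math. Acad. Sci. Hungar. \textbf{21} (1970), 443--446.

\bibitem{Seymour74}
P.D. Seymour,
\emph{On the two-colouring of hypergraphs},
Quart. J. Math. Oxford Ser. (2) \textbf{25} (1974), 303--312.

\bibitem{Sumner74}
D.P. Sumner,
\emph{Graphs with $1$-factors},
Proc. Amer. Math. Soc. \textbf{42} (1974), 8--12.

\bibitem{Tutte53}
W.T. Tutte,
\emph{The $1$-factors of oriented graphs},
Proc. Amer. Math. Soc. \textbf{4} (1953), 922--931.

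\bibitem{Zelinka89}
B.~Zelinka,
\emph{Total domatic number and degrees of vertices of a graph},
Math. Slovaca \textbf{39} (1989), 7--11.

\end{thebibliography}
\end{document}
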